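\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\tdet}{det}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The threshold for shifted partial derivatives]{The method of shifted partial derivatives separates the permanent from the determinant up to $m^2/(2\ln m)$ and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efremenko, Landsberg, Schenck and Weyman showed that shifted partial derivatives cannot exclude the padded permanent $\ell^{n-m}\perm_m$ from the orbit closure of $\tdet_n$ when $n>2m^2+2m$. We locate the true threshold of the method, at
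$$
n=\frac{m^2}{2\ln m+\ln\ln m+1-\ln 2+o(1)}.
$$
Above it the method fails, not only for the permanent but for every form of degree $m$ in $m^2$ variables. Below it the method succeeds for the permanent, already with first derivatives. The proof uses Macaulay's theorem, the Gulliksen--Neg\aa rd resolution, and a degeneration of the first derivatives of the permanent to $(1-o(1))m^2$ nearly coprime monomials.
\end{abstract}

\maketitle

\section{Introduction}

Write $\perm_m$ for the permanent of a generic $m\times m$ matrix $(y^i_j)$ and $\tdet_n$ for the determinant of a generic $n\times n$ matrix $(x^i_j)$, where $n>m$. Let $W=\BC^{n^2}$ be the span of the $x^i_j$, and let $S^dW$ be the space of forms of degree $d$ in these variables. Identify the $y^i_j$ and one further variable $\ell$ with $m^2+1$ of the $x^i_j$. Then $\tdet_n$ and the {\it padded permanent} $\ell^{n-m}\perm_m$ both lie in $S^nW$. Mulmuley and Sohoni strengthened Valiant's conjecture as follows.

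\begin{conjecture}[\cite{Val,MS}]\label{conj}
If $n=n(m)>m$ is bounded by a polynomial in $m$, then for all large $m$,
\begin{equation}\label{sep}
\ell^{n-m}\perm_m\notin\overline{\End(W)\cdot\tdet_n}.
\end{equation}
\end{conjecture}

Landsberg, Manivel and Ressayre \cite{LMR}, extending \cite{MR}, proved \eqref{sep} for $n<m^2/2$. The recent preprint \cite{OAI} proves it for $n<cm^3$, with $c>0$ a constant. In this paper we determine how far one can get with the method of shifted partial derivatives of Kayal \cite{Kay} and Gupta, Kamath, Kayal and Saptharishi \cite{GKKS}.

\subsection{The method of shifted partial derivatives}
For $Q\in S^nW$, $0\le k<n$ and $\tau\ge0$, define
$$
Q_{(k,n-k)[\tau]}:S^kW^*\otimes S^\tau W\to S^{n-k+\tau}W,\qquad D\otimes R\mapsto D(Q)R,
$$
where $S^kW^*$ acts by differentiation. The rank of this map is the dimension in degree $n-k+\tau$ of the ideal generated by the derivatives of $Q$ of order $k$. It cannot increase when $Q$ degenerates. So \eqref{sep} follows if, for some $k$ and $\tau$, the rank is larger for the padded permanent than for the determinant. In that case we say that the method {\it succeeds} for $(m,n)$. For $k=0$ the two ranks are equal, so only $k\geq1$ is of interest.

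Efremenko, Landsberg, Schenck and Weyman \cite{ELSW} proved that for large $m$ the method does not succeed when $n>2m^2+2m$. Gesmundo and Landsberg \cite{GL} proved an analogue without padding, for iterated multiplication of matrices of size $n>m^5$. We know of no improvement of the bound of \cite{ELSW}. That bound leaves open whether the method can prove anything close to a quadratic lower bound.

\subsection{Statement of the results}
For $m\ge2$ put
\begin{equation}\label{nudef}
\phi(u)=\frac{1-e^{-u}}{u},\qquad \nu(m)=\max_{0<u\le e}\ \frac{m^2\sqrt{\phi(u)}}{\ln(m^2/u)}.
\end{equation}
Lemma \ref{nulem} shows that $\nu(m)\sim m^2/(2\ln m)$.

\begin{theorem}\label{fails}
For all sufficiently large $m$ the following holds. If $n\ge(1+m^{-1/2})\nu(m)$, then for every $P\in S^m\BC^{m^2}$, every $1\le k<n$ and every $\tau\ge0$,
$$
\rank\big((\ell^{n-m}P)_{(k,n-k)[\tau]}\big)<\rank\big((\tdet_n)_{(k,n-k)[\tau]}\big).
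$$
\end{theorem}

This range is asymptotically optimal, and the permanent itself shows it.

\begin{theorem}\label{works}
For all sufficiently large $m$ the following holds. If $m<n\le(1-m^{-1/40})\nu(m)$, then there is a $\tau=(1+o(1))\frac{n^2m}{2\ln m}$ such that
$$
\rank\big((\ell^{n-m}\perm_m)_{(1,n-1)[\tau]}\big)>\rank\big((\tdet_n)_{(1,n-1)[\tau]}\big).
$$
\end{theorem}

Together with Lemma \ref{nulem}, the two theorems give:

\begin{corollary}\label{threshold}
The largest $n$ for which the method of shifted partial derivatives succeeds for $(m,n)$ is
$$
\big(1+O(m^{-1/40})\big)\,\nu(m)=\frac{m^2}{2\ln m+\ln\ln m+1-\ln2+o(1)}.
$$
\end{corollary}

Theorem \ref{works} rests on a property of the permanent that does not involve the determinant.

\begin{theorem}\label{design}
There is a constant $C$ such that for all large $m$ there are an $m\times m$ matrix $Y$ of linear forms in at most $m^2$ variables and a monomial order with the following property. Among the leading monomials of linear combinations of the size $m-1$ subpermanents of $Y$, there are at least $(1-Cm^{-1/36})m^2$ whose pairwise greatest common divisors have degree at most $Cm^{35/36}$.
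\end{theorem}

\begin{remark}
Theorem \ref{works} gives no new case of \eqref{sep}, since its range is covered by \cite{LMR}. Its role is to show that Theorem \ref{fails} is sharp. We do not decide the values of $n$ in the window between the two theorems, and the exponents $1/2$, $1/36$ and $1/40$ have not been optimized.
\end{remark}

\subsection{Overview of the proofs}
Following the plan of \cite{ELSW}, we prove Theorem \ref{fails} in four cases. Ours depend on $k$ alone:
\begin{itemize}
\item (C1) $n-2m<k<n$,
\item (C2) $2m\le k\le n-2m$,
\item (C3) $2\le k<2m$,
\item (C4) $k=1$.
\end{itemize}
In C1 we specialize the leading monomials of the minors, where \cite{ELSW} specializes the determinant itself. This lowers the requirement on $n$ from order $m^2$ to order $m^{3/2}$. Case C2 is the argument of \cite{ELSW}. In C3 we use a monomial count from \cite{GKKS} up to a critical shift, and Macaulay's theorem from that shift on.

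Case C4 determines the threshold. Informally, put $\theta=mn^2/(n^2+\tau)$ and measure ranks in units of $\dim S^\tau W$. The $n^2$ first derivatives of $\tdet_n$ have so many linear syzygies that the rank is only about $(n\theta/m)^2$. For a padded form the rank is at most about that of a complete intersection of $m^2$ forms, which is about $m^2\phi(m^2e^{-\theta})$. Comparing the two quantities leads to \eqref{nudef}.

For Theorem \ref{works} we show that the permanent nearly attains the complete intersection bound. This follows from Theorem \ref{design} by inclusion--exclusion. Counting shifted partials through leading monomials that are far apart is a known technique, see \cite{KSS,CM}. The new point is to find almost $m^2$ such monomials in a space of dimension at most $m^2$.

\medskip

Throughout we write
$$
N=n^2,\qquad L=\ln m,\qquad s(j)=\dim S^jW=\binom{N+j-1}{j},
$$
with $s(j)=0$ for $j<0$. For a subspace $U\subset S^dW$ let $h_U(\tau)=\dim(U\cdot S^\tau W)$. Let $D_k$ and $A_k$ be the spaces of derivatives of order $k$ of $\tdet_n$ and of $\ell^{n-m}P$ respectively. The ranks to be compared are $h_{D_k}(\tau)$ and $h_{A_k}(\tau)$. The minors of size $n-k$ form a basis of $D_k$. In the lexicographic order with $x^1_1>x^1_2>\dots>x^1_n>x^2_1>\dots>x^n_n$, the leading monomial of a minor is the product of its diagonal entries.

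We always assume that $m$ is large and $n>m$. The symbols $O$ and $o$ refer to $m\to\infty$ and are uniform in all other parameters.

\section{Macaulay's theorem and other estimates}

\subsection{General bounds}
We use Macaulay's theorem on the growth of ideals in the following form.

\begin{lemma}[{\cite[Corollary 2.4]{ELSW}}]\label{mac}
Let $U\subset S^dW$ with $d>m$. If $h_U(\tau_0)\ge s(\tau_0+m)$ for some $\tau_0\geq 0$, then $h_U(\tau)\ge s(\tau+m)$ for all $\tau\ge\tau_0$.
\end{lemma}

The next three facts are standard.

\begin{lemma}\label{semi}
Let $U\subset S^dW$ with $d\geq 1$, and let $\tau\geq0$.
\begin{enumerate}
\item[(a)] If $g\in\End(W)$, then $h_{g\cdot U}(\tau)\le h_U(\tau)$.
\item[(b)] If $U'$ is spanned by leading monomials of elements of $U$, for a fixed monomial order, then $h_{U'}(\tau)\le h_U(\tau)$.
\item[(c)] If $\dim U\le V\le N$ and $U'$ is spanned by the $d$-th powers of $V$ distinct variables, then $h_U(\tau)\le h_{U'}(\tau)$.
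\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $f\otimes R\mapsto(g\cdot f)R$ on $U\otimes S^\tau W$ has rank $h_U(\tau)$ for all invertible $g$, so it has at most that rank for every $g$.

(b) Each monomial of $U'\cdot S^\tau W$ is the leading monomial of an element of $U\cdot S^\tau W$.

(c) The dimension of $\sum_if_iS^\tau W$ is maximal on a dense open set of tuples $(f_1,\dots,f_V)$ in $S^dW$. This set meets the nonempty open set of regular sequences, and all regular sequences of these degrees give the same Hilbert function.
\end{proof}

Since $\ell^{n-m}P$ involves only $m^2+1$ variables,
\begin{equation}\label{U1}
h_{A_k}(\tau)\le\binom{m^2+k}{k}s(\tau).
\end{equation}
If $k\le n-m$, then $A_k\subset\ell^{n-m-k}S^m\BC^{m^2+1}$. Hence $A_k\cdot S^\tau W$ lies in $\ell^{n-m-k}S^{m+\tau}W$, and it does not contain $\ell^{n-m-k}x^{m+\tau}$ when $x$ is a variable outside $\BC^{m^2+1}$. This gives a strict form of a bound from \cite{ELSW}:
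\begin{equation}\label{U2}
h_{A_k}(\tau)<s(\tau+m)\qquad\text{for }k\le n-m.
\end{equation}

\subsection{First derivatives}
To a shift $\tau\geq0$ we attach the parameters
$$
\theta=\theta(\tau)=\frac{mN}{N+\tau},\qquad u=u(\tau)=m^2e^{-\theta}.
$$
As $\tau$ increases, $\theta$ decreases from $m$ to $0$ in steps of size at most $m/N\le1/m$. The condition $\theta\ge2L-1$ is equivalent to $u\le e$.

\begin{lemma}\label{detlem}
For all $\tau\ge0$,
$$
\Big(1-\frac2N\Big)^2\Big(\frac{n\theta}m\Big)^2\le\frac{h_{D_1}(\tau)}{s(\tau)}\le\Big(\frac{n\theta}m\Big)^2+2.
$$
\end{lemma}

\begin{proof}
Put $S=\Sym(W)$. By Gulliksen and Neg\aa rd \cite{GN}, the ideal $I$ of minors of size $n-1$ has a free resolution
$$
0\to S(-2n)\to S(-n-1)^{N}\to S(-n)^{2N-2}\to S(-n+1)^{N}\to I\to0.
$$
Therefore
$$
h_{D_1}(\tau)=N\big[s(\tau)-2s(\tau-1)+s(\tau-2)\big]+\big[2s(\tau-1)-s(\tau-n-1)\big].
$$
The second bracket lies between $0$ and $2s(\tau)$. The first equals
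$$
\binom{N-3+\tau}{\tau}=s(\tau)\cdot\frac{N-1}{N-1+\tau}\cdot\frac{N-2}{N-2+\tau},
$$
and both fractions lie between $(1-2/N)\theta/m$ and $\theta/m$.
\end{proof}

Suppose that $2L-1\le\theta\le3L$. Then $N+\tau\ge m^3/(3L)$, so for $|i-\tau|\le2mL$ we have
$$
\frac{s(i-1)}{s(i)}=1-\frac{N-1}{N-1+i}=1-\frac\theta m+O\Big(\frac{L^2}{m^2}\Big).
$$
Taking logarithms and summing gives, in this range of $\theta$,
\begin{equation}\label{ratio}
\ln\frac{s(\tau-a)}{s(\tau)}=-\frac{a\theta}m+O\Big(\frac{|a|L^2}{m^2}\Big)\qquad\text{for integers }|a|\le2mL.
\end{equation}

\begin{lemma}\label{poisson}
Let $L/m\le\delta\le L^{-4}$. Let $U\subset S^{m-1}W$ be spanned by $V$ monomials, where $(1-\delta)m^2\le V\le m^2$, and suppose that their pairwise greatest common divisors have degree at most $\delta m$. If $2L-1\le\theta\le3L$, then
$$
\frac{h_U(\tau)}{s(\tau)}=m^2\big(\phi(u)+O(\delta L)\big).
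$$
\end{lemma}

\begin{proof}
We count the monomials of degree $m-1+\tau$ that are divisible by a generator, using inclusion--exclusion. Let $1\le j\le2L$. The least common multiple of $j$ distinct generators has degree between $j(m-1)-\binom j2\delta m$ and $j(m-1)$. So it divides exactly $s(\tau-a)$ monomials of degree $m-1+\tau$, where $0\le a\le jm$ and $a=(j-1)m+O(j^2\delta m)$. Since $j^2\delta L=o(1)$, \eqref{ratio} gives
$$
s(\tau-a)=s(\tau)\,e^{-(j-1)\theta}\big(1+O(j^2\delta L)\big).
$$
Also $\binom Vj=\frac{m^{2j}}{j!}(1+O(j^2\delta))$. Hence the $j$-th term of the inclusion--exclusion formula is
$$
s(\tau)\,m^2\,\frac{(-u)^{j-1}}{j!}\big(1+O(j^2\delta L)\big).
$$
By the Bonferroni inequalities, stopping after $\lfloor L\rfloor$ terms makes an error no larger than the absolute value of the next term. As $u\le e$, this is $s(\tau)m^2\cdot O(1/m)$. The corresponding tail of the series $\phi(u)=\sum_{j\ge1}(-u)^{j-1}/j!$ is also $O(1/m)$. The remaining errors sum to $s(\tau)m^2\cdot O(\delta L)$, because $\sum_jj^2e^{j-1}/j!$ converges.
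\end{proof}

\subsection{The function $\nu$}

\begin{lemma}\label{nulem}
The maximum in \eqref{nudef} is attained at a point $u^*=(2+o(1))/L$, and
$$
\frac{m^2}{\nu(m)}=2L+\ln L+1-\ln2+o(1).
$$
\end{lemma}

\begin{proof}
We must minimize $\Lambda(u)=(2L-\ln u)\phi(u)^{-1/2}$ on $(0,e]$. The minimum exists because $\Lambda(u)\to\infty$ as $u\to0$. Write $\phi(u)^{-1/2}=1+u\psi(u)$. Then $\psi$ extends to a continuous positive function on $[0,e]$ with $\psi(0)=1/4$. With $v=uL/2$,
$$
\Lambda(u)-2L-\ln(L/2)=4\psi(u)v-\ln v-\psi(u)u\ln u.
$$
The last term is bounded, and $\psi$ lies between two positive constants. Comparison with $v=1$ shows that at a minimum $v$ lies in a compact subset of $(0,\infty)$ independent of $m$. On such a set $u=O(1/L)$, so the right side is $v-\ln v+o(1)$. The function $v-\ln v$ has its unique minimum, equal to $1$, at $v=1$.
\end{proof}

In the next four sections we assume $n\ge(1+m^{-1/2})\nu(m)$. In particular $n\ge(1-o(1))m^2/(2L)$, and so $n^2\ge48m^3$.

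\section{Case C1}

Here $d=n-k$ satisfies $1\le d<2m$. Put $\lambda=\lfloor n/(2d)\rfloor$, and divide the upper left $2d\lambda\times2d\lambda$ corner of $(x^i_j)$ into blocks of size $\lambda\times\lambda$. Let $Z_1,\dots,Z_d$ be generic $\lambda\times\lambda$ matrices in disjoint sets of variables. The total number of these variables is
$$
V=d\lambda^2\ge\frac{n^2}{16d}\ge\frac{n^2}{32m}>m^2+1,
$$
and $V\leq N$. We may therefore take their span $\BC^V$ to satisfy $\BC^{m^2+1}\subsetneq\BC^V\subset W$. Let $g\in\End(W)$ send the block in position $(i,i+j)$ to $Z_j$ for all $1\le i,j\le d$, and send all other entries to zero.

Any monomial of $S^d\BC^V$ can be written as $\zeta_1\cdots\zeta_d$, where $\zeta_i$ is an entry of $Z_{j_i}$ and $j_1\le\dots\le j_d$. Lift $\zeta_i$ to the corresponding entry of the block $(i,i+j_i)$. The lifted entries have strictly increasing row indices and strictly increasing column indices, so their product is the leading monomial of a minor of size $d$. Thus $g$ maps the span of the leading monomials of the minors onto $S^d\BC^V$. By Lemma \ref{semi}(a),(b),
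$$
h_{D_k}(\tau)\ge h_{S^d\BC^V}(\tau)>h_{S^d\BC^{m^2+1}}(\tau)\ge h_{A_k}(\tau).
$$

\section{Case C2}

For $2m\le k\le n-2m$, the inequality $n^2\ge48m^3$ gives
$$
h_{D_k}(0)=\binom nk^2\ge\binom n{2m}^2\ge\Big(\frac n{2m}\Big)^{4m}\ge\Big(\frac{3n^2}m\Big)^m\ge\Big(\frac{e(N+m)}m\Big)^m\ge s(m).
$$
By Lemma \ref{mac} and \eqref{U2}, $h_{D_k}(\tau)\ge s(\tau+m)>h_{A_k}(\tau)$ for all $\tau$.

\section{Case C3}

Let $2\le k<2m$ and $d=n-k$. We use the count of \cite{GKKS} in the form
\begin{equation}\label{gkks}
h_{D_k}(\tau)\ge\binom{n+k}{2k}\binom{N-2k-1+\tau}{\tau},
\end{equation}
and recall its proof. List the variables $x^1_1,x^1_2,x^2_2,x^2_3,\dots,x^n_n$ as $\xi_1,\dots,\xi_{2n-1}$. There are $\binom{2n-d}d=\binom{n+k}{2k}$ sequences $1\le i_1<\dots<i_d\le 2n-1$ with all gaps at least two. For each of them $\xi_{i_1}\cdots\xi_{i_d}$ is the leading monomial of a minor. Call $\xi_j$ {\it skipped} if $j<i_d$ and $j$ is not of the form $i_a$ or $i_a+1$. There are $i_d-2d+1\le2k$ skipped variables. Multiply $\xi_{i_1}\cdots\xi_{i_d}$ by any monomial of degree $\tau$ that contains no skipped variable. The sequence can be recovered from the product: $i_1$ is the least $j$ for which $\xi_j$ occurs, and $i_{a+1}$ is the least such $j\ge i_a+2$. So all these products are distinct, and \eqref{gkks} follows from Lemma \ref{semi}(b).

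Now put
$$
\Gamma=\binom{m^2+k}k,\qquad\tau_0=\Big\lfloor\frac{mN}{\ln\Gamma}\Big\rfloor.
$$

\subsection{Subcase $\tau\le\tau_0$}
We claim that
\begin{equation}\label{c3}
h_{D_k}(\tau)>\Gamma\,s(\tau),
\end{equation}
which suffices by \eqref{U1}. From \eqref{gkks} and $N+\tau\le N(1+m/\ln\Gamma)$,
$$
\frac{h_{D_k}(\tau)}{s(\tau)}\ge\binom{n+k}{2k}\prod_{i=1}^{2k}\frac{N-i}{N-i+\tau}\ge\frac1{(2k)!}\left(\frac{(n-k)(1-2k/N)}{1+m/\ln\Gamma}\right)^{2k}.
$$
So it is enough to prove
\begin{equation}\label{c3b}
(n-k)\Big(1-\frac{2k}N\Big)>\big((2k)!\,\Gamma\big)^{1/(2k)}\Big(1+\frac m{\ln\Gamma}\Big).
\end{equation}
The inequality of arithmetic and geometric means, together with $2\le k<2m$, gives
$$
(2k)!\,\Gamma\le\frac{(2k)!}{k!}(m^2+k)^k\le\Big(\frac{3k+1}2\Big)^k(m+1)^{2k}\le\Big(\frac{7k}4\Big)^k(m+1)^{2k}.
$$
Moreover $\ln\Gamma\ge k\ln(m^2/k)$, and $\sqrt k\,\ln(m^2/k)$ is increasing for $2\le k\le2m$. Hence the right side of \eqref{c3b} is at most
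$$
(m+1)\left(\sqrt{\frac{7m}2}+\sqrt{\frac78}\,\frac m{\ln(m^2/2)}\right)=\left(\sqrt{\frac78}+o(1)\right)\frac{m^2}{2L}.
$$
The left side is $(1-o(1))n\ge(1-o(1))m^2/(2L)$. This proves \eqref{c3}.

\subsection{Subcase $\tau>\tau_0$}
By the choice of $\tau_0$,
$$
\frac{s(\tau_0+m)}{s(\tau_0)}=\prod_{j=1}^m\Big(1+\frac{N-1}{\tau_0+j}\Big)\le\exp\Big(\frac{mN}{\tau_0+1}\Big)\le\Gamma.
$$
So \eqref{c3} gives $h_{D_k}(\tau_0)\ge s(\tau_0+m)$. Lemma \ref{mac} and \eqref{U2} finish the case.

\section{Case C4}

Let $k=1$, and let $\tau_0$ be the largest shift with $\theta(\tau_0)\ge2L-1$. By Lemma \ref{detlem} and the hypothesis on $n$, for all $\tau$ we have
\begin{equation}\label{c4}
\frac{h_{D_1}(\tau)}{s(\tau)}\ge(1+m^{-1/2})\Big(\frac{\nu(m)\theta}m\Big)^2.
\end{equation}

\subsection{Subcase $\tau\le\tau_0$}
Here $0<u\le e$ and $\theta=\ln(m^2/u)$. By \eqref{nudef}, the right side of \eqref{c4} is at least $(1+m^{-1/2})m^2\phi(u)$. Since $\phi(u)\ge\phi(e)>0$, it is enough to show
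\begin{equation}\label{c4b}
\frac{h_{A_1}(\tau)}{s(\tau)}\le m^2\Big(\phi(u)+O\Big(\frac{L^2}m\Big)\Big).
\end{equation}
If $\theta>3L$, then $u<1/m$ and $\phi(u)\ge1-1/m$, so \eqref{c4b} follows from \eqref{U1}. Suppose $\theta\le3L$. The space $A_1$ is spanned by $\ell^{n-m-1}P$ and $\ell^{n-m}U$, where $U\subset S^{m-1}W$ is the span of the $m^2$ first derivatives of $P$. By Lemma \ref{semi}(c),
$$
h_{A_1}(\tau)\le s(\tau)+h_U(\tau)\le s(\tau)+h_{U'}(\tau),
$$
where $U'$ is spanned by the $(m-1)$-st powers of $m^2$ variables. Lemma \ref{poisson} with $\delta=L/m$ now gives \eqref{c4b}.

\subsection{Subcase $\tau>\tau_0$}
We have $\theta(\tau_0)=2L-1+o(1)$. By \eqref{c4} and Lemma \ref{nulem}, $h_{D_1}(\tau_0)\ge(1-o(1))m^2s(\tau_0)$. By \eqref{ratio} with $a=-m$,
$$
s(\tau_0+m)=(e^{-1}+o(1))\,m^2s(\tau_0).
$$
Thus $h_{D_1}(\tau_0)\ge s(\tau_0+m)$, and Lemma \ref{mac} and \eqref{U2} apply once more. This completes the proof of Theorem \ref{fails}.\qed

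\section{A degeneration of the first derivatives of the permanent}

We now prove Theorem \ref{design}. Almost all rows of $Y$ will be the linear factors of binomials $p_b^r-(p_b')^r$, and likewise for the columns. Deleting one row breaks one binomial. A small number of additional rows and columns detect which binomial was broken, and which term of it is taken. They respond by slightly changing the multiplicities of the remaining columns, and this change moves almost the entire leading monomial.

We view the permanent as a pairing of symmetric powers, a classical point of view \cite{MN}. Gadgets inside permanents go back to Valiant \cite{Val}. Coefficient extraction inside a permanent is also used in \cite{OAI}, to obtain a smooth hypersurface of degree $\Omega(m)$ in $\Omega(m^2)$ variables; see also \cite[Chapter 5]{Ten}. The construction of \cite{OAI} loses constant factors in the degree and in the number of variables, which we cannot afford here.

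\subsection{The permanent as a pairing}
Let $E$ and $F$ be vector spaces, and let $\beta$ be a bilinear map from $E\times F$ to a space of linear forms that contains a distinguished variable $t$. Vectors $v_1,\dots,v_D\in E$ ({\it rows}) and $v_1',\dots,v_D'\in F$ ({\it columns}) determine the matrix $(\beta(v_i,v_j'))$. Its permanent is symmetric and multilinear in the rows and in the columns. So
$$
\la v_1\cdots v_D,\ v_1'\cdots v_D'\ra=\perm_D\big(\beta(v_i,v_j')\big)
$$
defines a bilinear pairing of $\Sym(E)$ with $\Sym(F)$, where $\la1,1\ra=1$ and different degrees pair to zero. Two rules follow directly from the definition.
\begin{itemize}
\item[(P1)] If $E=E_1\oplus E_2$, $F=F_1\oplus F_2$ and $\beta(E_1,F_2)=\beta(E_2,F_1)=0$, then $\la f_1f_2,g_1g_2\ra=\la f_1,g_1\ra\la f_2,g_2\ra$ for $f_i\in\Sym(E_i)$ and $g_i\in\Sym(F_i)$.
\item[(P2)] If $\beta(\bar\eta_i,\eta_j)$ is $t$ for $i=j$ and zero otherwise, then the pairing $\la\bar\eta^\alpha,\eta^\gamma\ra$ of two monomials is $\alpha!\,t^{|\alpha|}$ for $\alpha=\gamma$ and zero otherwise.
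\end{itemize}
The next lemma lets us use a sum of products of vectors as if it were a single product.

\begin{lemma}\label{gadget}
Let $\Phi=\sum_{i=1}^\rho\prod_{j=1}^Rv_{ij}$ with $v_{ij}\in F$ and $\rho,R\geq1$. One can extend $\beta$ to larger spaces $\tilde E\supset E$ and $\tilde F\supset F$, and find a product $G$ of $(\rho-1)R$ vectors of $\tilde E$ and a product $H$ of $\rho R$ vectors of $\tilde F$, such that
$$
\la fG,gH\ra=(R!\,t^R)^{\rho-1}\la f,g\Phi\ra\qquad\text{for all }f\in\Sym(E),\ g\in\Sym(F).
$$
The same holds with the roles of $E$ and $F$ exchanged.
\end{lemma}

\begin{proof}
Adjoin $\bar\eta_1,\dots,\bar\eta_\rho$ to $E$ and $\eta_1,\dots,\eta_\rho$ to $F$. Put $\beta(\bar\eta_i,\eta_i)=t$, and let all other new values of $\beta$ on basis vectors be zero. Set
$$
G=\prod_{i=1}^{\rho-1}(\bar\eta_i^R+\bar\eta_{i+1}^R),\qquad H=\prod_{i=1}^\rho\prod_{j=1}^R(\eta_i+v_{ij}).
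$$
Binary forms split over $\BC$, so $G$ is a product of $(\rho-1)R$ vectors. Each $\eta_i$ has degree $R$ in $H$. By (P1) and (P2), only the terms of $G$ in which no index is chosen twice can contribute. In such a term, once the $i$-th factor contributes $\bar\eta_{i+1}^R$, every later factor must also contribute its second summand. So these terms are the $\rho$ monomials $\prod_{i\ne i_0}\bar\eta_i^R$, each with coefficient one. The coefficient of the monomial $\prod_{i\ne i_0}\eta_i^R$ in $H$ is $\prod_jv_{i_0j}$. Summing over $i_0$ gives the formula.
\end{proof}

We also need the northwest corner rule for matrices with given row and column sums.

\begin{lemma}\label{nw}
Suppose that $\beta(p_i,q_j)=z_{ij}$, for $1\le i,j\le B$, are distinct variables. Use the lexicographic order with $z_{11}>z_{12}>\dots>z_{1B}>z_{21}>\dots>z_{BB}$. Let $\alpha,\gamma$ be exponent vectors with $|\alpha|=|\gamma|$. Divide the real interval $(0,|\alpha|]$ into consecutive half-open intervals $I_1,\dots,I_B$ of lengths $\alpha_1,\dots,\alpha_B$, and also into consecutive half-open intervals $J_1,\dots,J_B$ of lengths $\gamma_1,\dots,\gamma_B$. Then $\la p^\alpha,q^\gamma\ra$ is nonzero, with leading monomial $\prod_{i,j}z_{ij}^{|I_i\cap J_j|}$.
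\end{lemma}

\begin{proof}
There is no cancellation in this permanent. Its monomials are exactly those whose exponent matrix has row sums $\alpha$ and column sums $\gamma$. The largest possible exponent of $z_{11}$ is $\min(\alpha_1,\gamma_1)=|I_1\cap J_1|$. This choice exhausts the first row or the first column. Remove that row or column, subtract the exponent from the other sum, and use induction on the total number of rows and columns.
\end{proof}

\subsection{The matrix}
Put
$$
K=\lfloor m^{1/36}\rfloor,\qquad r=\lfloor m^{1/4}\rfloor-14K^8,\qquad B=r^3,\qquad\lambda=\lfloor B/K\rfloor.
$$
Then
\begin{equation}\label{params}
r=m^{1/4}\big(1-O(m^{-1/36})\big),\qquad r^4+56r^3K^8\le(r+14K^8)^4\le m.
\end{equation}
For $1\le b\le B$, let $b_1,b_2,b_3\in\{0,\dots,r-1\}$ be the digits of $b-1$ in base $r$. For $1\le\kappa\le K$, call $\{(\kappa-1)\lambda+1,\dots,\kappa\lambda\}$ the $\kappa$-th {\it cell}. Its elements other than the first and the last are {\it interior}.

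Let $E$ have basis $p_b,p_b',\bar q_b$ and let $F$ have basis $q_b,q_b',\bar p_b$, where $1\le b\le B$. Define
$$
\beta(p_b,q_c)=z_{bc},\qquad\beta(p_b',\bar p_b)=\beta(\bar q_b,q_b')=t,
$$
and let $\beta$ vanish on all other pairs of basis vectors. This uses $r^6+1\le m^2$ variables. We order them lexicographically as in Lemma \ref{nw}, with $t$ last.

For $0\le l\le7$ and $0\le w\le r-1$, define the monomial
$$
T_{l,w}(q)=\prod_{\kappa=1}^Kq_{(\kappa-1)\lambda+1}^{\,6rw\kappa^l}\ q_{\kappa\lambda}^{\,6r(rK^7-w\kappa^l)}.
$$
It has degree $6r^2K^7$ in the variables of each cell. Define elements of $\Sym(F)$ by
\begin{align*}
\Phi_0&=\sum_{w=3}^{r-1}\Big(\sum_{b=1}^B\bar p_b\Big)^{w-3}q_1^{r-1-w}\,T_{0,w}(q),\\
\Phi_l&=\sum_{w=0}^{r-1}\Big(\sum_{b:\,b_l=w}\bar p_b\Big)T_{l,w}(q)\qquad(l=1,2,3).
\end{align*}
Define $\Psi_0,\dots,\Psi_3\in\Sym(E)$ by the same formulas, with $\bar p_b$, $q_1$ and $T_{l,w}(q)$ replaced by $\bar q_b$, $p_1$ and $T_{l+4,w}(p)$. Put $\Phi=\Phi_0\Phi_1\Phi_2\Phi_3$ and $\Psi=\Psi_0\Psi_1\Psi_2\Psi_3$.

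Each of the eight factors is homogeneous of degree at most $7r^2K^8$, and is a sum of at most $r$ products of vectors. Apply Lemma \ref{gadget} to them one after another. We obtain a product $G$ of rows, a product $H$ of columns, and a nonzero scalar multiple $\sigma$ of a power of $t$, such that
\begin{equation}\label{GH}
\la fG,gH\ra=\sigma\,\la f\Psi,g\Phi\ra\qquad\text{for all }f\in\Sym(E),\ g\in\Sym(F).
\end{equation}
The factors $\Phi_l$ and $\Psi_l$ have the same degree and the same number of summands. So $G$ and $H$ have the same degree, which is at most $56r^3K^8$.

Form the square matrix whose rows are the $r^4$ vectors $p_b-\omega p_b'$, for $1\le b\le B$ and $\omega^r=1$, together with the factors of $G$, and whose columns are the $r^4$ vectors $q_b-\omega q_b'$ together with the factors of $H$. By \eqref{params} it has size at most $m$. Let $Y$ be the $m\times m$ matrix obtained as its direct sum with $t$ times an identity matrix. Let $U$ be the span of the size $m-1$ subpermanents of $Y$.

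\subsection{The subpermanents}
For $\omega^r=1$ we have
$$
\frac{p_b^r-(p_b')^r}{p_b-\omega p_b'}=\sum_{a=0}^{r-1}\omega^ap_b^{r-1-a}(p_b')^a,
$$
and the matrix $(\omega^a)$ is invertible. Hence the span of the products of all but one of the $r^4$ vectors $p_b-\omega p_b'$ contains
$$
f_{b,a}=p_b^{r-1-a}(p_b')^a\prod_{i\ne b}\big(p_i^r-(p_i')^r\big)\qquad(1\le b\le B,\ 0\le a\le r-1).
$$
Define $g_{c,a'}$ in the same way from the columns. By \eqref{GH} and bilinearity, $U$ contains a power of $t$ times $\la f_{b,a}\Psi,\,g_{c,a'}\Phi\ra$.

Assume from now on that $3\le a,a'\le r-1$, and record the choices in the word
$$
\mathbf w=(w_0,\dots,w_7)=(a,b_1,b_2,b_3,a',c_1,c_2,c_3).
$$
The number of words is $(r-3)^2r^6=(1-O(m^{-1/36}))m^2$.

We evaluate the pairing by applying (P1) to the three blocks $(p,q)$, $(p',\bar p)$ and $(\bar q,q')$. The $p_i'$ occur only in $f_{b,a}$. The $\bar p_i$ occur only in $\Phi$, with total degree at most $r-1$. So every term of $f_{b,a}$ divisible by some $(p_i')^r$ contributes zero. Only one term remains, namely $p_b^{r-1-a}(p_b')^a\prod_{i\ne b}p_i^r$. By (P2) it selects the coefficient of the monomial $\bar p_b^{\,a}$ in $\Phi$. Setting $\bar p_i=0$ for $i\ne b$, we see that this coefficient is
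$$
q_1^{r-1-a}\,T_{0,a}(q)\,T_{1,b_1}(q)\,T_{2,b_2}(q)\,T_{3,b_3}(q).
$$
The same reasoning applies to $g_{c,a'}$ and $\Psi$. Therefore
$$
\la f_{b,a}\Psi,\,g_{c,a'}\Phi\ra=a!\,a'!\,t^{a+a'}\la p^\alpha,q^\gamma\ra,
$$
where
\begin{equation}\label{margins}
p^\alpha=\frac{(p_1\cdots p_B)^r}{p_b^{a+1}}\,p_1^{r-1-a'}\prod_{l=4}^7T_{l,w_l}(p),\qquad
q^\gamma=\frac{(q_1\cdots q_B)^r}{q_c^{a'+1}}\,q_1^{r-1-a}\prod_{l=0}^3T_{l,w_l}(q).
\end{equation}
Both monomials have degree $r^4+r-2-a-a'+24r^2K^8$. By Lemma \ref{nw}, $U$ contains a nonzero element whose leading monomial $\mu_{\mathbf w}$, of degree $m-1$, is a power of $t$ times $\prod_{i,j}z_{ij}^{|I_i\cap J_j|}$.

\subsection{The leading monomials are nearly coprime}
Let $\mu_{\mathbf w,\kappa}$ be the part of $\mu_{\mathbf w}$ in the variables $z_{ij}$ with both $i$ and $j$ interior to the $\kappa$-th cell. For such $i$ and $j$, \eqref{margins} shows that $I_i$ and $J_j$ have length at most $r$, and that their left endpoints are
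\begin{equation}\label{ends}
\begin{aligned}
&r(i-1)+24r^2K^7(\kappa-1)+6r\sum_{l=4}^7w_l\kappa^l+\epsilon_i,\\
&r(j-1)+24r^2K^7(\kappa-1)+6r\sum_{l=0}^3w_l\kappa^l+\epsilon_j'
\end{aligned}
\end{equation}
respectively. Here $\epsilon_i=r-1-a'$ if $i\le b$, and $\epsilon_i=r-2-a-a'$ if $i>b$. The values of $\epsilon_j'$ are symmetric, so $|\epsilon_i|,|\epsilon_j'|\le r$. Consider the integer polynomial
$$
\pi_{\mathbf w}(X)=\sum_{l=0}^3w_lX^l-\sum_{l=4}^7w_lX^l.
$$

First we bound the degree of $\mu_{\mathbf w,\kappa}$ from below. It is the length of the intersection of the two intervals $\bigcup_iI_i$ and $\bigcup_jJ_j$, where $i$ and $j$ run over the $\lambda-2$ interior indices. Since $|I_i|=r$ unless $i=b$, and $|J_j|=r$ unless $j=c$, both intervals have length at least $r(\lambda-3)$. By \eqref{ends} their left endpoints differ by at most $6r|\pi_{\mathbf w}(\kappa)|+2r\le26r^2K^7$. Hence
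\begin{equation}\label{celldeg}
\deg\mu_{\mathbf w,\kappa}\ge r(\lambda-3)-26r^2K^7\ge\frac{r^4}K-30r^2K^7.
\end{equation}

Next suppose that $z_{ij}$ divides $\mu_{\mathbf w,\kappa}$. Then $I_i$ meets $J_j$, so the two numbers in \eqref{ends} differ by less than $r$. It follows that
$$
|i-j-6\pi_{\mathbf w}(\kappa)|<3.
$$
Thus $i-j$ determines the integer $\pi_{\mathbf w}(\kappa)$. Consequently $\mu_{\mathbf w,\kappa}$ is coprime to $\mu_{\mathbf w'}$ whenever $\pi_{\mathbf w}(\kappa)\ne\pi_{\mathbf w'}(\kappa)$.

If $\mathbf w\ne\mathbf w'$, then $\pi_{\mathbf w}-\pi_{\mathbf w'}$ is a nonzero polynomial of degree at most seven. It is therefore nonzero at $K-7$ or more of the values $\kappa=1,\dots,K$. By \eqref{celldeg} and \eqref{params},
\begin{align*}
\deg\gcd(\mu_{\mathbf w},\mu_{\mathbf w'})&\le m-(K-7)\Big(\frac{r^4}K-30r^2K^7\Big)\\
&\le(m-r^4)+\frac{7r^4}K+30r^2K^8=O(m^{35/36}).
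\end{align*}
In particular the $\mu_{\mathbf w}$ are distinct. This proves Theorem \ref{design}.\qed

\section{Proof of Theorem \ref{works}}

Let $P=\perm_m$ and $m<n\le(1-m^{-1/40})\nu(m)$. Take $u^*$ from Lemma \ref{nulem} and put $\theta^*=\ln(m^2/u^*)$. Then
$$
\theta^*=2L+\ln L+O(1),\qquad\Big(\frac{\nu(m)\theta^*}m\Big)^2=m^2\phi(u^*),\qquad\phi(u^*)=1-o(1).
$$
Choose $\tau$ with $|\theta(\tau)-\theta^*|\le1/m$. Then $\tau=(1+o(1))n^2m/(2L)$, we have $2L-1\le\theta\le3L$, and $\phi(u)=\phi(u^*)+O(1/m)$. Lemma \ref{detlem} gives
\begin{equation}\label{final1}
\frac{h_{D_1}(\tau)}{s(\tau)}\le m^2\Big((1-m^{-1/40})^2\phi(u^*)+O(1/m)\Big).
\end{equation}

Let $U_0$ be the span of the size $m-1$ subpermanents of $(y^i_j)$. Since $A_1$ contains $\ell^{n-m}U_0$, we have $h_{A_1}(\tau)\ge h_{U_0}(\tau)$. Substituting the matrix $Y$ of Theorem \ref{design} for $(y^i_j)$ is induced by an endomorphism of $W$. So Lemma \ref{semi}(a),(b) give $h_{U_0}(\tau)\ge h_{U'}(\tau)$, where $U'$ is spanned by the monomials of that theorem. There are at most $\dim U_0=m^2$ of them. Lemma \ref{poisson} with $\delta=Cm^{-1/36}$ yields
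\begin{equation}\label{final2}
\frac{h_{A_1}(\tau)}{s(\tau)}\ge m^2\Big(\phi(u^*)-O(m^{-1/36}L)\Big).
\end{equation}
Since $m^{-1/36}L=o(m^{-1/40})$, the right side of \eqref{final2} exceeds that of \eqref{final1} for large $m$.\qed

\begin{thebibliography}{99}

\bibitem{CM}
S.~Chillara and P.~Mukhopadhyay, \emph{Depth-4 lower bounds, determinantal complexity: a unified approach}, Proc. 31st STACS, 2014.

\bibitem{ELSW}
K.~Efremenko, J.~M. Landsberg, H.~Schenck, and J.~Weyman, \emph{The method of shifted partial derivatives cannot separate the permanent from the determinant}, Math. Comp. \textbf{87} (2018), 2037--2045; arXiv:1609.02103.

\bibitem{GL}
F.~Gesmundo and J.~M. Landsberg, \emph{Explicit polynomial sequences with maximal spaces of partial derivatives and a question of K.~Mulmuley}, Theory Comput. \textbf{15} (2019); arXiv:1705.03866.

\bibitem{GN}
T.~H. Gulliksen and O.~G. Neg\aa rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 16--18.

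\bibitem{GKKS}
A.~Gupta, P.~Kamath, N.~Kayal, and R.~Saptharishi, \emph{Approaching the chasm at depth four}, J. ACM \textbf{61} (2014), no.~6, Art.~33.

\bibitem{Kay}
N.~Kayal, \emph{An exponential lower bound for the sum of powers of bounded degree polynomials}, ECCC Report TR12-081, 2012.

\bibitem{KSS}
N.~Kayal, C.~Saha, and R.~Saptharishi, \emph{A super-polynomial lower bound for regular arithmetic formulas}, Proc. 46th STOC, 2014, 146--153.

\bibitem{LMR}
J.~M. Landsberg, L.~Manivel, and N.~Ressayre, \emph{Hypersurfaces with degenerate duals and the geometric complexity theory program}, Comment. Math. Helv. \textbf{88} (2013), 469--484.

\bibitem{MN}
M.~Marcus and M.~Newman, \emph{Inequalities for the permanent function}, Ann. of Math. (2) \textbf{75} (1962), 47--62.

\bibitem{MR}
T.~Mignon and N.~Ressayre, \emph{A quadratic bound for the determinant and permanent problem}, Int. Math. Res. Not. (2004), no.~79, 4241--4253.

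\bibitem{MS}
K.~Mulmuley and M.~Sohoni, \emph{Geometric complexity theory I: an approach to the P vs.\ NP and related problems}, SIAM J. Comput. \textbf{31} (2001), 496--526.

\bibitem{OAI}
OpenAI, \emph{A cubic lower bound for border determinantal complexity of the permanent}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{Ten}
OpenAI, \emph{Ten advances in mathematics and theoretical computer science}, manuscript, 2026.

\bibitem{Val}
L.~G. Valiant, \emph{Completeness classes in algebra}, Proc. 11th STOC, 1979, 249--261.

\end{thebibliography}

\end{document}
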